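\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\def\I{\mathrm{i}}
\def\D{{\mathbb D}}

\begin{document}

\title{A short proof of the asymptotics of coefficients and roots for the Polubarinova-Galin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafsson and Lin determined the long time behavior of the Taylor coefficients of a rational solution $f(\zeta,t)$ of the Polubarinova-Galin equation with injection, and of the roots of $f'(\zeta,t)$ when $f$ is a polynomial. We derive both results from one identity, which expresses each Taylor coefficient as an integral over the initial domain. The proof needs neither induction nor the dynamical equations for roots and poles. It gives rates of convergence, and for the coefficients it applies to every global solution, rational or not.
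\end{abstract}

\section{Introduction}

A blob of viscous fluid fed by a point source in a Hele-Shaw cell becomes round as it grows, and the harmonic moments of Richardson \cite{Richardson72} decide how fast. Results of this kind are due to Vondenhoff \cite{Vondenhoff08} for nearly circular blobs, to Lin \cite{Lin09, Lin10} for polynomial solutions and their perturbations, and to Gustafsson and Lin \cite{GL13} for solutions with rational derivative. The last paper also describes the roots of the derivative, whose equations of motion go back to Shraiman and Bensimon \cite{SB84}. Our aim is to give a short and elementary proof of the asymptotic theorems of \cite{GL13}.

The blob is the image of the unit disk $\D$ under a map
$$
f(\zeta,t)=a_1(t)\zeta+a_2(t)\zeta^2+\dots,\qquad a_1(t)>0,
$$
which for a source of strength $q(t)>0$ obeys the Polubarinova-Galin equation
\begin{equation}\label{pg}
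\re\left[\dot f(\zeta,t)\overline{\zeta f'(\zeta,t)}\right]=q(t),\qquad |\zeta|=1.
\end{equation}
Let $M_k$ denote the harmonic moments. The main results of \cite{GL13} concern locally univalent solutions which exist for all $t\geq0$, and are the following two. If $f'$ is rational, then
\begin{equation}\label{main1}
a_k(t)a_1(t)^k\to\overline{M}_{k-1}\qquad(k\geq2).
\end{equation}
If $f$ is a polynomial of degree $m+1$, then the roots $\omega_k(t)$ of $f'$ eventually move away from the origin, and
\begin{equation}\label{main2}
\omega_k(t)a_1(t)^{-\frac{m+2}{m}}\to\hat\omega_k,
\end{equation}
where $\hat\omega_1,\dots,\hat\omega_m$ is the regular polygon of solutions of $1+(m+1)\overline{M}_mx^m=0$.

The earlier proofs \cite{Lin09, GL13} start from Richardson's expression for $M_k$ as a multiple sum in the $a_j$, and invert it approximately by repeated inductions. For rational solutions the sum is infinite, and one first has to locate the poles, estimate numerator and denominator, and truncate. The direction in which the roots move is then extracted from their equations of motion.

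We invert exactly instead. If $\Omega(t)=f(\D,t)$ and $\varphi$ is the inverse of $f(\cdot,t)$, then
\begin{equation}\label{idea}
\overline{a_k(t)}=\frac1\pi\int_{\Omega(0)}\varphi^{k-1}\varphi'\,dm\qquad(k\geq2).
\end{equation}
The domain of integration is fixed, and on it $a_1\varphi(z)\to z$. This gives (\ref{main1}), and hence (\ref{main2}). Differentiating (\ref{idea}) in time shows that the roots move outwards.

The ingredients are classical. They are Richardson's conservation law, a monotonicity property found by Kuznetsova \cite{Kuznetsova01}, and the characteristics of the L\"owner-Kufarev equation \cite{Pommerenke75}. We prove what we need of each. The identity (\ref{idea}) is itself a coefficientwise form of Richardson's relation between the conformal map and the Cauchy transform of the domain (see \cite{Richardson72, VE92}). What seems to be new is its use for the asymptotics.

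The paper is arranged as follows. Section~\ref{sec:prep} contains two elementary estimates, and Section~\ref{sec:univ} uses them to show that global solutions are univalent. We prove (\ref{main1}) in Section~\ref{sec:coeff} (Theorem~\ref{thm:coeff}) and (\ref{main2}) in Section~\ref{sec:poly} (Theorem~\ref{thm:roots}). The latter section also treats the version in which only the initial data are restricted (Theorem~\ref{thm:initial}), where the formulation in \cite{GL13} needs a small correction (Remark~\ref{rem:delta}). Section~\ref{sec:rational}, on which nothing else depends, recovers the statements of \cite{GL13} that are specific to rational solutions. References to sections of \cite{GL13} are to the preprint of December 2011.

\section{Preliminaries}\label{sec:prep}

\subsection{Notations}

\begin{itemize}
\item A dot means $\partial/\partial t$, and a prime the derivative in the complex variable. Area measure is $dm$, and $\zeta=e^{\I\theta}$ in integrals with respect to $d\theta$.

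\item The function $q$ is positive and continuous on $[0,\infty)$, and we assume that $Q(t)=\int_0^tq(s)\,ds\to\infty$ as $t\to\infty$.

\item A {\bf solution} on $[0,T)$ is a function $f(\zeta,t)$, analytic in $\zeta$ and $C^1$ in $t$ near $\overline\D\times[0,T)$, which satisfies (\ref{pg}) and has $f(0,t)=0$, $f'(0,t)>0$ and $f'\neq0$ on $\overline\D$. It is {\bf global} if $T=\infty$. Univalence is not assumed.

\item We write
$$
a=a_1(t),\qquad c_k=a^ka_k(t),\qquad \nu=\nu(t)=\Big(\sum_{k\geq2}k|a_k(t)|^2\Big)^{1/2}.
$$

\item The {\bf harmonic moments} are those of the initial map,
$$
M_k=\frac1\pi\int_\D f(\zeta,0)^k|f'(\zeta,0)|^2\,dm\qquad(k\geq0).
$$
\end{itemize}

\subsection{Basic estimates}

The function $P=\dot f/(\zeta f')$ is analytic on $\overline\D$, and (\ref{pg}) says that $\re P=q|f'|^{-2}$ on $\partial\D$. Thus $f$ satisfies the {\bf L\"owner-Kufarev equation}
\begin{equation}\label{lk}
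\dot f=\zeta f'P,\qquad \re P>0\ \text{ on }\overline\D,\qquad P(0,t)=\dot a/a.
\end{equation}
The first lemma is due to Kuznetsova \cite{Kuznetsova01}.

\begin{lemma}\label{lem:monotone}
For any solution, $a^2+\nu^2=M_0+2Q$, $a$ is increasing and $\nu$ is nonincreasing. For a global solution, $a\to\infty$.
\end{lemma}

\begin{proof}
By Parseval's formula and (\ref{pg}),
$$
\frac{d}{dt}(a^2+\nu^2)=\frac{d}{dt}\sum_{k\geq1}k|a_k|^2=\frac1\pi\int_0^{2\pi}\re\left[\dot f\,\overline{\zeta f'}\right]d\theta=2q.
$$
Since $|f'|^{-2}$ is subharmonic,
$$
\frac{\dot a}{a}=P(0,t)=\frac{q}{2\pi}\int_0^{2\pi}\frac{d\theta}{|f'|^2}\geq\frac{q}{a^2}.
$$
Hence $\frac{d}{dt}a^2\geq2q$, and all assertions follow.
\end{proof}

The second lemma concerns one instant of time. It says that $f$ is nearly linear on half the disk when $a$ is large.

\begin{lemma}\label{lem:inverse}
Let $R>0$ and $a>4R+\nu$. Then $f$ is one-to-one for $|\zeta|\leq\frac12$, and $|f|>R$ for $|\zeta|=\frac12$. Each $z$ with $|z|\leq R$ has a preimage $\varphi(z)$ in $|\zeta|<\frac12$, and
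\begin{equation}\label{inverse}
|a\varphi(z)|\leq2R,\qquad |a\varphi(z)-z|\leq\frac{4R^2\nu}{a^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $|\zeta|\leq\frac12$ the Cauchy-Schwarz inequality gives
$$
|f'(\zeta)-a|\leq\nu,\qquad |f(\zeta)-a\zeta|\leq\nu|\zeta|^2.
$$
By the first bound $\re f'>0$, so $f$ is one-to-one on this disk. By the second, $|f(\zeta)|\geq a|\zeta|/2$. In particular $|f|>R$ on $|\zeta|=\frac12$, and Rouch\'e's theorem provides the preimage. At $\zeta=\varphi(z)$ the last two inequalities give (\ref{inverse}).
\end{proof}

\section{Univalence of global solutions}\label{sec:univ}

The following result is deduced in \cite[Section 4]{GL13} from a theorem on L\"owner chains. We need only the characteristics of (\ref{lk}), as in \cite[Chapter 6]{Pommerenke75} and \cite{GL14}.

\begin{theorem}\label{thm:univ}
A global solution is univalent on $\overline\D$ for every $t\geq0$, and the domains $\Omega(t)=f(\D,t)$ increase with $t$.
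\end{theorem}

\begin{proof}
Fix $s\geq0$. For $\zeta\in\overline\D$ let $w=w_t(\zeta)$ solve
$$
\dot w=-wP(w,t),\qquad w_s(\zeta)=\zeta.
$$
Since $\re P>0$, $|w|$ does not increase, so $w_t$ is defined for all $t\geq s$. Being a flow map, $w_t:\overline\D\to\overline\D$ is continuous and one-to-one, and it fixes $0$. By (\ref{lk}), $f(w_t(\zeta),t)$ is independent of $t$, that is,
$$
f(\zeta,s)=f(w_t(\zeta),t).
$$
This shows that $\Omega(s)\subset\Omega(t)$.

Put $R=\max_{\overline\D}|f(\cdot,s)|$, and use Lemma~\ref{lem:monotone} to choose $t$ with $a>4R+\nu$. The connected set $w_t(\overline\D)$ contains $0$ and cannot meet the circle $|\zeta|=\frac12$, on which $|f(\cdot,t)|>R$. It therefore lies inside that circle, where $f(\cdot,t)$ is one-to-one. Hence $f(\cdot,s)$ is one-to-one.
\end{proof}

\section{Asymptotics of the Taylor coefficients}\label{sec:coeff}

From now on $\varphi=\varphi(z,t)$ is the inverse of a global solution $f(\cdot,t)$, and $\Phi=a\varphi$. Both are analytic on $\overline{\Omega(t)}$. Define a linear functional, independent of time, by
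$$
\Lambda(H)=\frac1\pi\int_{\Omega(0)}H'\,dm.
$$

\begin{lemma}\label{lem:formula}
If $H$ is analytic on $\overline{\Omega(t)}$ and $H'(0)=0$, then
\begin{equation}\label{conserved}
\Lambda(H)=\frac1{2\pi}\int_0^{2\pi}H(f(\zeta,s))\,\overline{\zeta f'(\zeta,s)}\,d\theta\qquad(0\leq s\leq t).
\end{equation}
Moreover,
\begin{equation}\label{formula}
k\,\overline{c_k}=\Lambda(\Phi^k),\qquad kM_{k-1}=\Lambda(z^k)\qquad(k\geq2).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{pg}), $\partial\Omega(s)$ has normal velocity $q/|f'|$, and its arc length element is $|f'|\,d\theta$. This gives Richardson's law
$$
\frac{d}{ds}\int_{\Omega(s)}H'\,dm=q\int_0^{2\pi}H'(f(\zeta,s))\,d\theta=2\pi qH'(0)=0.
$$
So $\Omega(0)$ may be replaced by $\Omega(s)$ in the definition of $\Lambda$. Writing $H(f(\zeta,s))=\sum h_j\zeta^j$ and changing variables, we get
$$
\Lambda(H)=\frac1\pi\int_\D(H\circ f)'\,\overline{f'}\,dm=\sum_{j\geq1}jh_j\overline{a_j(s)},
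$$
which is (\ref{conserved}). For $H=\Phi^k$ and $s=t$ we have $H\circ f=a^k\zeta^k$, and the sum equals $k\overline{c_k}$. The second identity in (\ref{formula}) is the definition of $M_{k-1}$.
\end{proof}

\begin{theorem}\label{thm:coeff}
Let $f$ be a global solution, and let $R$ and $L$ be the maxima of $|f(\cdot,0)|$ and $|f'(\cdot,0)|$ on $\overline\D$. As soon as $a>4R+\nu$ we have, for all $k\geq2$,
\begin{equation}\label{coeff}
k|c_k|\leq L(2R)^k,\qquad |c_k-\overline{M}_{k-1}|\leq L(2R)^{k+1}\frac{\nu}{a^2}.
\end{equation}
In particular $a_k(t)a_1(t)^k\to\overline{M}_{k-1}$ as $t\to\infty$. If $r\geq1$ and $M_j=0$ for $1\leq j<r$ (no condition when $r=1$), then
\begin{equation}\label{rate}
\nu=O(a^{-r-1}),\qquad a_ka^k=\overline{M}_{k-1}+O(a^{-r-3})\quad(k\geq2).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inverse}, $\Omega(t)$ contains the disk $|z|\leq R$. Taking $s=0$ in (\ref{conserved}) gives, for $H$ as there,
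\begin{equation}\label{bound}
|\Lambda(H)|\leq L\max_{|z|\leq R}|H(z)|.
\end{equation}
On this disk, by (\ref{inverse}),
$$
|\Phi^k|\leq(2R)^k,\qquad |\Phi^k-z^k|\leq k(2R)^{k-1}|\Phi-z|\leq k(2R)^{k+1}\frac{\nu}{a^2}.
$$
Now (\ref{formula}) gives (\ref{coeff}). The limit follows because $\nu\leq\nu(0)$ and $a\to\infty$.

For (\ref{rate}) we use the second estimate in (\ref{coeff}) when $2\leq k\leq r$ and the first when $k>r$. As $2R/a<\frac12$, this gives
$$
\nu\leq\sum_{k\geq2}k|a_k|\leq\nu\cdot O(a^{-4})+2L\Big(\frac{2R}{a}\Big)^{r+1}.
$$
Hence $\nu=O(a^{-r-1})$, and it remains to insert this in (\ref{coeff}).
\end{proof}

The other decay statements of \cite[Section 6]{GL13} can be read off at once.

\begin{corollary}\label{cor:shape}
Let $f$ be a global solution. The following hold as $t\to\infty$, uniformly for $\zeta\in\overline\D$.
\begin{itemize}
\item[(i)] If $f_N=\sum_{k=1}^Na_k\zeta^k$, then $f^{(j)}-f_N^{(j)}=O(a^{-N-1})$ for all $N\geq1$, $j\geq0$.
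\item[(ii)] If $M_j=0$ for $1\leq j<r$, then $a_sa^{r+1}\to0$ for $2\leq s\leq r$, and
$$
(2Q)^{\frac{r+1}2}\left[f(\zeta,t)-\sqrt{M_0+2Q}\,\zeta\right]\to\overline{M}_r\zeta^{r+1}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows by summing $|a_k|\leq L(2R/a)^k$. In (ii), $a_s=O(a^{-s-r-3})$ by (\ref{rate}). Together with (i) for $N=r+1$, this gives $a^{r+1}(f-a\zeta)\to\overline{M}_r\zeta^{r+1}$. Finally, $M_0+2Q=a^2+\nu^2$ shows that $\sqrt{M_0+2Q}=a+O(a^{-2r-3})$ and that $2Q/a^2\to1$.
\end{proof}

\section{Roots in the polynomial case}\label{sec:poly}

\subsection{Long time behavior}

Let $f$ be a global solution for which $f(\cdot,0)$ is a polynomial of degree $m+1\geq2$. Then (\ref{conserved}) with $s=0$ shows that $\Lambda(H)=0$ whenever $H(z)=O(z^{m+2})$ at the origin. Subtracting a Taylor polynomial, we obtain for any $H$ as in Lemma~\ref{lem:formula}
\begin{equation}\label{jet}
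\Lambda(H)=\sum_{k=2}^{m+1}kM_{k-1}\frac{H^{(k)}(0)}{k!}.
\end{equation}
Since $\Phi(z)=z+O(z^2)$, it follows from (\ref{formula}) that $c_k=0$ for $k>m+1$ and that $c_{m+1}=\overline{M}_m$ for all $t$. Thus $M_m\neq0$ and the degree is preserved.

As in \cite{GL13}, we compare the {\bf rescaled roots}
$$
\tilde\omega_k(t)=\omega_k(t)\,a^{-\frac{m+2}{m}}\qquad(1\leq k\leq m)
$$
of $f'$ with the roots $\hat\omega_k$ of $1+(m+1)\overline{M}_mx^m$. To keep track of constants, choose $K$ and $\delta$ such that
\begin{equation}\label{data}
|M_1|,\dots,|M_m|,\ \nu(0)\leq K,\qquad |M_m|\geq\delta>0.
\end{equation}

\begin{theorem}\label{thm:roots}
There are constants $B_0$ and $C$, depending only on $m$, $K$, $\delta$, with the following property. If $f$ is a global polynomial solution of degree $m+1$ satisfying (\ref{data}), then for $a(t)>B_0$ the roots of $f'$ are simple and, suitably numbered, satisfy
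\begin{equation}\label{roots}
|\tilde\omega_k-\hat\omega_k|\leq Ca^{-2/m},\qquad
\left|\frac{d\log\omega_k}{d\log a}-\frac{m+2}{m}\right|\leq Ca^{-2/m}.
\end{equation}
In particular $\tilde\omega_k(t)\to\hat\omega_k$, and $|\omega_k(t)|$ is strictly increasing for large $t$.
\end{theorem}

\begin{proof}
All implied constants will depend only on $m$, $K$, $\delta$. Assume that $a>4+K$, so that Lemma~\ref{lem:inverse} applies with $R=1$. By (\ref{jet}) and Cauchy's estimates,
$$
|\Lambda(H)|\leq(m+1)^2K\max_{|z|\leq1}|H(z)|.
$$
We use $\tau=\log a$ as time, so that $\dot\tau=P(0,t)$. Differentiating $f(\varphi,t)=z$ gives $\dot\varphi=-\varphi P(\varphi,t)$, hence
$$
\frac{\partial\Phi}{\partial\tau}=\Phi\cdot\left(1-\frac{P(\varphi,t)}{P(0,t)}\right).
$$
Since $\re P>0$, Carath\'eodory's inequality bounds the last factor in modulus by $2|\varphi|/(1-|\varphi|)$. For $|z|\leq1$ we have $|\varphi|\leq2/a<\frac12$, so $|\Phi|\leq2$ and $|\partial\Phi/\partial\tau|\leq16/a$. Therefore (\ref{formula}) and its derivative give
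\begin{equation}\label{ck}
c_k=O(1),\qquad \frac{dc_k}{d\tau}=O(a^{-1})\qquad(2\leq k\leq m+1).
\end{equation}

The $\tilde\omega_k$ are the roots of
\begin{equation}\label{rescaled}
\frac1af'\big(a^{\frac{m+2}m}x,t\big)=1+\sum_{j=1}^{m-1}\gamma_jx^j+(m+1)\overline{M}_mx^m,
\end{equation}
where $\gamma_j=(j+1)c_{j+1}a^{-2(m-j)/m}$. By (\ref{ck}), both $\gamma_j$ and $d\gamma_j/d\tau$ are $O(a^{-2/m})$. When all $\gamma_j$ vanish, the roots are the $\hat\omega_k$, which are simple and nonzero. By the implicit function theorem, the roots are simple and depend analytically on $(\gamma_j)$ near $0$, uniformly for $M_m$ in the compact set $\delta\leq|M_m|\leq K$. Hence, for $a$ larger than some $B_0$,
$$
\tilde\omega_k-\hat\omega_k=O(a^{-2/m}),\qquad \frac{d\log\tilde\omega_k}{d\tau}=O(a^{-2/m}).
$$
Since $\log\omega_k=\frac{m+2}m\tau+\log\tilde\omega_k$, this is (\ref{roots}).
\end{proof}

\subsection{Conditions on the initial data only}

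\begin{theorem}\label{thm:initial}
For each $\varepsilon>0$ there is $B=B(\varepsilon,m,K,\delta)$ with the following property. If $f(\cdot,0)$ is a polynomial of degree $m+1$ with $f(0,0)=0$ which satisfies (\ref{data}) and $a_1(0)>B$, then the polynomial solution starting from it is global, and for $1\leq k\leq m$:
\begin{itemize}
\item[(i)] $|\tilde\omega_k(t)-\hat\omega_k|<\varepsilon$ for all $t\geq0$, and the roots never collide;
\item[(ii)] $\tilde\omega_k(t)\to\hat\omega_k$ as $t\to\infty$;
\item[(iii)] $\frac{d}{dt}|\omega_k(t)|>0$ for all $t\geq0$.
\end{itemize}
\end{theorem}

\begin{proof}
We first recall why (\ref{pg}) is an ordinary differential equation in this setting (cf.\ \cite{Gustafsson84}). Let $V$ be the real vector space of polynomials $h$ of degree at most $m+1$ with $h(0)=0$ and $h'(0)$ real. Let $f\in V$ have $f'\neq0$ on $\overline\D$. The map $h\mapsto\re[h\,\overline{\zeta f'}]$ takes $V$ into the real trigonometric polynomials of degree at most $m$, and both spaces have dimension $2m+1$. If $h$ is in the kernel, then $h/(\zeta f')$ is analytic on $\overline\D$, imaginary on $\partial\D$ and real at $0$, so $h=0$. The map is therefore bijective, and (\ref{pg}) reads $\dot f=q(t)X(f)$, with $X$ a smooth vector field on the open set of such $f$.

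Global existence now follows as in \cite{Kuznetsova01}. By Lemma~\ref{lem:monotone}, as long as the solution exists,
$$
a(0)\leq a\leq\sqrt{M_0+2Q},\qquad \nu\leq K.
$$
Also $|f'-a|\leq(m+1)\nu$ on $\overline\D$, by the Cauchy-Schwarz inequality. If $a(0)>(m+1)K$, these bounds confine $f$ to a compact subset of the domain of $X$ on each bounded time interval. So the solution is global.

Take $B>\max\{B_0,(m+1)K\}$ so large that $CB^{-2/m}<\min\{\varepsilon,1\}$. Then Theorem~\ref{thm:roots} applies for all $t\geq0$ and gives (i)--(iii).
\end{proof}

\begin{remark}\label{rem:delta}
In \cite[Section 5.3]{GL13} the threshold $B$ is said to depend only on $\varepsilon$, $m$ and the upper bound $K$. The proof there divides by $M_m$, and the dependence on $\delta$ cannot be omitted. Indeed, take
$$
f(\zeta,0)=a\zeta+a^{-2}\zeta^2+\eta a^{-3}\zeta^3,\qquad a\geq2,\quad 0<\eta\leq1.
$$
Then $M_1=1+3\eta a^{-4}$, $M_2=\eta$, and $K=2$ is admissible. At $t=0$ the polynomial (\ref{rescaled}) is $1+2a^{-1}x+3\eta x^2$. Thus $\tilde\omega_1+\tilde\omega_2=-2/(3\eta a)$, whereas $\hat\omega_1+\hat\omega_2=0$. However large $a$ is, (i) fails for small $\eta$.
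\end{remark}

\section{Complements for rational solutions}\label{sec:rational}

In this section $f$ is a global solution of the form considered in \cite{GL13}. This means that, for all $t$, $f'$ is a rational function whose numerator has degree at most $m$, and whose finite poles are distinct points $\zeta_1(t),\dots,\zeta_\ell(t)$, continuous in $t$, of orders $n_1,\dots,n_\ell$ with $n=\sum n_j\leq m$. Section~\ref{sec:coeff} applies as it stands. What remains of \cite[Section 6]{GL13} is a bound for the number of vanishing moments and an estimate for the poles.

\begin{theorem}\label{thm:gap}
If $M_j=0$ for $1\leq j<r$ and $M_r\neq0$, then $r\leq m$. If $f$ has no logarithmic singularities, then $r\leq m-\ell$.
\end{theorem}

\begin{proof}
By (\ref{coeff}), as $t\to\infty$,
$$
F_t(x)=f(ax,t)-a^2x=\sum_{k\geq2}c_kx^k\ \longrightarrow\ \sum_{k\geq2}\overline{M}_{k-1}x^k
$$
uniformly near $x=0$. The limit has a zero of order exactly $r+1$ at the origin. By Hurwitz's theorem, for large $t$ the function $F_t$ has $r+1$ zeros near the origin, and $F_t'$ has $r$. But $F_t'$ is a nonzero rational function of degree at most $m$, so $r\leq m$. Without logarithmic terms $F_t$ itself is rational, with finite poles of total order $n-\ell$ and a pole of order at most $m-n+1$ at infinity. Then $r+1\leq m-\ell+1$.
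\end{proof}

\begin{theorem}\label{thm:poles}
Put $\xi_j=|\zeta_j(0)|$ and $z_j=f(1/\overline{\zeta_j(0)},0)$. Then
$$
\frac{\xi_j+\xi_j^{-1}-2}{a(0)}\leq\frac{|\zeta_j(t)|}{a(t)}\leq\frac{\xi_j+\xi_j^{-1}+2}{a(0)}\qquad(t\geq0),
$$
and $\zeta_j(t)/a(t)\to1/\overline{z_j}$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The points $z_j(t)=f(1/\overline{\zeta_j(t)},t)$ are the nodes of a quadrature identity, and are known not to move \cite{Richardson72}. To check this, let $H$ be a polynomial with $H'(0)=0$, and write (\ref{conserved}) as
$$
\Lambda(H)=\frac1{2\pi\I}\int_{\partial\D}H(f(\zeta,t))\,\overline{f'(1/\bar\zeta,t)}\,\frac{d\zeta}{\zeta^2}.
$$
By the residue theorem this is a finite linear combination of derivatives of $H$ at the distinct points $0,z_1(t),\dots,z_\ell(t)$, in which $H^{(n_j-1)}(z_j(t))$ has a nonzero coefficient. Finitely many derivatives of a polynomial at distinct points can be prescribed freely, so $\Lambda$ determines the set $\{z_j(t)\}$. By continuity, $z_j(t)=z_j$.

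Hence $1/\overline{\zeta_j(t)}=\varphi(z_j,t)$, and the limit follows from (\ref{inverse}). The map $w=\varphi(f(\cdot,0),t)$ is univalent in $\D$, has $w(0)=0$ and $w'(0)=a(0)/a(t)$, and sends $1/\overline{\zeta_j(0)}$ to $1/\overline{\zeta_j(t)}$. Koebe's growth theorem \cite[Chapter 1]{Pommerenke75},
$$
\frac{|\zeta|}{(1+|\zeta|)^2}\leq\frac{|w(\zeta)|}{w'(0)}\leq\frac{|\zeta|}{(1-|\zeta|)^2},
$$
gives the stated inequalities at $\zeta=1/\overline{\zeta_j(0)}$.
\end{proof}

\end{document}
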